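\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bg}{\bar{g}}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Borel summation and non-perturbative corrections for the one-loop free energy of a scalar field on a stationary gravitational background}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop free energy of a massive scalar field on a stationary, in general rotating, background is represented exactly as the Laplace transform of a sum of wave traces, at zero and at finite temperature. The background is spatially closed or asymptotically flat, and need be neither weak nor slowly varying. For an analytic metric it is proved that the Borel transform of the gradient expansion converges and continues along the positive axis up to the least action of certain periodic spacelike geodesics. At zero temperature these are the closed geodesics of the spacetime. If there are none, the expansion is Borel summable to the exact free energy. This is the case at all temperatures for every analytic weak field obeying an explicit bound. The vacuum energy is then given by a covariant formula that contains integrals of curvature invariants and no Killing vector, which corrects a conclusion drawn earlier from the Gaussian approximation. When the geodesics exist and are nondegenerate, the leading non-perturbative correction is found explicitly.
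\end{abstract}

\section{Introduction}

A heavy quantum field contributes to the gravitational effective action a series in inverse powers of its mass $m$, whose coefficients are integrals of curvature invariants \cite{DeW,BD}. This Schwinger-DeWitt series is the same for every choice of the vacuum, and in general it diverges. It is therefore natural to ask what the exact effective action contains besides the series, and whether the rest depends on the structure that selects the vacuum. On a stationary background this structure is the timelike Killing vector $\xi^\mu$.

The question was taken up by Kalinichenko and Kazinski \cite{KK}. They showed that the renormalized perturbative part of the vacuum energy is the Schwinger-DeWitt series. They evaluated the remainder for a weak field slowly varying in space, using the Gaussian approximation to the heat kernel and the saddle point method. The result consists of an oscillating term of order $m^{3/2}$ and of exponentially small terms, all built from $\xi^\mu$. It led them to conclude that the zero temperature effective action cannot be written covariantly in terms of the metric. The errors of the approximations were not bounded. The approach was later applied to electromagnetic and to nonstationary backgrounds \cite{KK17,KM}.

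For a general stationary metric, the nonlocal thermal effective action is known to second order in the curvature \cite{EMT,BHK}. Borel summation has been carried out for the terms quadratic in the curvature and for spaces of constant curvature \cite{Avr,DD}, for solvable electromagnetic profiles \cite{DH,DHar}, and for the heat kernel in flat space with a class of potentials \cite{Harge}. The relation between Borel singularities of the Riemannian heat kernel and geodesics is studied in \cite{LLT}, and worldline instanton corrections to high-temperature expansions are discussed in \cite{BLOS}. We know of no earlier proof that the gradient expansion sums to the exact free energy on a class of gravitational backgrounds without spatial symmetries.

In this paper we shall solve the problem of \cite{KK} without the Gaussian, weak field, and slow variation approximations. We shall prove four statements.
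\begin{enumerate}
\item[(I)] On a smooth background, at any temperature $T\geq0$, the free energy is the Laplace transform of an explicit distribution $B(s)$. The Taylor series of $B$ at the origin is the Borel transform of the gradient expansion.
\item[(II)] The singularities of $B$ lie at the actions of periodic spacelike geodesics whose Killing energy is a Matsubara frequency. At $T=0$ they lie at $s=m\ell$, where $\ell$ is the length of a closed spacelike geodesic. For an analytic metric, $B$ is analytic at all other points $s\geq0$.
\item[(III)] If an analytic background has no such geodesics, the gradient expansion is Borel summable to the exact free energy. This covers weak fields of rotating bodies at all temperatures, and static spherical stars of any compactness at $T=0$.
\item[(IV)] Nondegenerate geodesics of this kind give non-perturbative corrections with explicit amplitudes.
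\end{enumerate}
The first three statements have pointwise versions for $\lan\phi^2(x)\ran$. Thus, for analytic metrics in the regime considered in \cite{KK}, the whole vacuum energy is recovered from the covariant series, and nothing depending on $\xi^\mu$ has to be added.

The main tool is the following observation. At imaginary frequency, the Klein-Gordon operator on a rotating background is not self-adjoint. However, if the frequency and the mass are scaled together, the operator becomes the Laplace transform of a real hyperbolic operator with a conserved nonnegative energy. The Borel variable is the time of this auxiliary wave equation. The idea of turning a semiclassical expansion into a wave equation by a Laplace transform is due to Balian and Bloch \cite{BB}, and the appearance of periodic orbits in the late terms of the Weyl series was studied by Berry and Howls \cite{BH}. The mass is also traded for an additional dimension, a spacelike one, in \cite{SZ2}. For the amplitudes we use the Duistermaat-Guillemin trace formula \cite{DG} in the form given to it by Strohmaier and Zelditch \cite{SZ}.

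Statement (I) is derived in Sec.~\ref{Lapl}. In Sec.~\ref{Desc} we identify the coefficients at zero temperature. Statements (II)--(IV) are proved in Sec.~\ref{Nonpert}, and in Sec.~\ref{Disc} we compare them with \cite{KK}. Two technical proofs are placed in the appendices. We assume familiarity with the resolvent expansion \cite{Seeley,Gilkey}, the Hadamard construction \cite{Fried,BGP}, and wave front sets (\cite{Hor}, Ch.~8).

The spacetime is $\R\times\Sigma$ of dimension $D=d+1\geq2$, and $\hbar=c=1$. In the notation of \cite{KK}, the metric is
\begin{equation}\label{metric}
g_{\mu\nu}dx^\mu dx^\nu=\xi^2(dt+g_idx^i)^2-\bg_{ij}dx^idx^j,
\end{equation}
with smooth coefficients depending only on $x\in\Sigma$. Latin indices are raised by the positive definite metric $\bg_{ij}$, and $\rho:=\sqrt{|g|}$. The Killing vector $\partial_t$ is timelike and the slices $t=\mathrm{const}$ are spacelike:
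\begin{equation}\label{spacelike}
\xi^2>0,\qquad g^{00}=\xi^{-2}-g_ig^i>0.
\end{equation}
We treat two cases together. In the first, $\Sigma$ is a closed manifold, and we put $\lan x\ran:=1$. In the second, $\Sigma=\R^d$, $\lan x\ran:=(1+|x|^2)^{1/2}$, the metric tends to the Minkowski one at infinity, and
\begin{equation}\label{decay}
|\partial^\alpha g_{\mu\nu}(x)|\leq C_\alpha\lan x\ran^{-|\alpha|}.
\end{equation}
Newtonian tails are allowed. The background is called \emph{analytic} if $\Sigma$ and $g_{\mu\nu}$ are real analytic and, in the second case, one can take $C_\alpha=C^{|\alpha|+1}\alpha!$. The field is real and obeys $(\nabla^2+m^2)\phi=0$ with $m>0$.

\section{Laplace representation}\label{Lapl}

\subsection{General formulas}

Put $k:=(\ka,m)\in\R^2\setminus\{0\}$. On functions proportional to $e^{\ka t}$, the operator $\rho(\nabla^2+m^2)$ reduces to
\begin{equation}\label{P}
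P(k)=-(\partial_i-\ka g_i)\rho\bg^{ij}(\partial_j-\ka g_j)+\rho(m^2+\ka^2/\xi^2)=A+\ka S+w,
\end{equation}
where
\begin{equation}
A:=-\partial_i\rho\bg^{ij}\partial_j,\qquad S:=\rho g^i\partial_i+\partial_i\rho g^i,\qquad w:=\rho(m^2+\ka^2g^{00}).
\end{equation}
The operator $A$ is nonnegative, $S$ is antisymmetric, and $w\geq c|k|^2$ by \eqref{spacelike}. Hence $P(k)$ is invertible and elliptic with the parameter $k$. Let $G(x,y;k)$ be the kernel of its inverse.

We recall the Matsubara formula (see \cite{Fur} for the Euclidean theory on stationary backgrounds). Write $[\phi(t,x),\phi(0,y)]=\int e^{-i\omega t}d\mu(\omega)$, where the measure $\mu$ vanishes near $\omega=0$. The Laplace transform in $t$ of the retarded function gives $G=\int d\mu(\omega)/(\omega-i\ka)$ for $\ka>0$, and by analyticity for all real $\ka$. The equal time correlator in the thermal state is $\frac12\int\coth(\omega/2T)d\mu(\omega)$. Expanding the hyperbolic cotangent in partial fractions, we get
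\begin{equation}\label{Mats}
\lan\phi(0,x)\phi(0,y)\ran=\int d_T\ka\,G(x,y;\ka,m),\qquad
\int d_T\ka:=\begin{cases}T\sum_{\ka\in2\pi T\mathbb{Z}},&T>0,\\ \int_\R d\ka/2\pi,&T=0.\end{cases}
\end{equation}

The resolvent expansion \cite{Seeley,Gilkey} reads $G\sim\sum_jG_j$, where
\begin{equation}\label{Gj}
G_j(x,y;k)=\frac1{\rho(y)}\int\frac{d^dp}{(2\pi)^d}e^{ip(x-y)}r_j(x,p,k).
\end{equation}
The symbol $r_j$ contains $j$ derivatives of the metric and is homogeneous of degree $-2-j$ in $(p,k)$. We make the usual subtraction of adiabatic order $D$:
\begin{equation}\label{Gren}
G_>(x;k):=\Big[G-\sum_{j\leq D}G_j\Big]_{y=x},\qquad \lan\phi^2(x)\ran_>:=\int d_T\ka\,G_>(x;\ka,m).
\end{equation}
At large $k$ one has $G_>=O(|k|^{-4})$, and each derivative with respect to $k$ lowers the order by one. The corresponding part of the free energy is determined by
\begin{equation}\label{Fdef}
\frac{\partial F_>}{\partial m^2}=\frac12\int dx\rho\,\lan\phi^2(x)\ran_>,\qquad\lim_{m\to\infty}F_>=0.
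\end{equation}
The first equality is the formula $\partial F=\lan\partial\mathcal{H}\ran$, and the second says that an infinitely heavy field decouples. Convergence of the integral will be shown below.

The finitely many omitted terms are local and contain at most $D$ derivatives. They carry the ultraviolet divergences and, for $\Sigma=\R^d$, the volume divergence of the thermal gas. They also carry all the dependence on the renormalization scheme, because a sufficiently high derivative of \eqref{Mats} with respect to $m^2$ is finite at $x=y$. At $T=0$ they are the terms with nonnegative powers of $m$, and $F_>=:E_{vac}$ is the renormalized vacuum energy. The effective action is $-\int dt\,E_{vac}$.

Fix $m$ and $T$, and define
\begin{equation}
F(\la):=F_>\big|_{m\to\la m,\;T\to\la T},\qquad\Phi(\la,x):=\lan\phi^2(x)\ran_>\big|_{m\to\la m,\;T\to\la T}.
\end{equation}
By dimensional analysis, $F(\la)/\la$ is the free energy at mass $m$ and temperature $T$ on the stretched background $g_{\mu\nu}(x/\la)$. So the expansion in $\la^{-1}$ is the gradient expansion. At $T=0$ it is also the large mass expansion, and at $T>0$ it is the high-temperature expansion at fixed $m/T$.

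\subsection{Functions $U(s;k)$ and $B(s)$}\label{FunU}

Since $P(\la k)=\la^2w+\la\ka S+A$, we introduce on $\R_s\times\Sigma$ the operator
\begin{equation}\label{W}
W:=w\partial_s^2+\ka S\partial_s+A.
\end{equation}
Let $\tau$ be the variable dual to $s$. The principal symbol of $W$ is $\rho q$, where
\begin{equation}\label{q}
q=\bg^{ij}(p_i-\ka\tau g_i)(p_j-\ka\tau g_j)-\tau^2(m^2+\ka^2/\xi^2).
\end{equation}
This form defines a stationary Lorentzian metric on $\R_s\times\Sigma$. Its slices $s=\mathrm{const}$ are spacelike because $w>0$, and the speed of propagation is $O(|k|^{-1})$.

Let $K(s,x,y;k)$ be the retarded solution of $WK=\de(s)\de(x-y)$. Since $S$ is antisymmetric, solutions of $Wv=0$ conserve the energy $\lan\partial_sv,w\partial_sv\ran+\lan v,Av\ran$. Therefore the norm of $K(s)$ in $L^2$ grows at most linearly, and
\begin{equation}\label{LaplK}
P(\la k)^{-1}=\int_0^\infty ds\,e^{-\la s}K(s;k),\qquad\re\la>0.
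\end{equation}
For $s>0$ we shall need the diagonal values
\begin{equation}
z(s,x;k):=K(s,x,x;k),\qquad u(s,x;k):=(2w\partial_s+\ka S_x)K(s,x,y;k)\big|_{y=x}.
\end{equation}
They correspond to the operators $P^{-1}$ and $\partial_\la P\,P^{-1}$, where $P=P(\la k)$. They obey the scaling laws
\begin{equation}\label{scal}
z(s,x;\la k)=\la^{-1}z(s/\la,x;k),\qquad u(s,x;\la k)=u(s/\la,x;k),\qquad\la>0.
\end{equation}
In Appendix~\ref{AppA} we prove that they have the following properties, uniformly in $x\in\Sigma$ and $|k|=1$.
\begin{enumerate}
\item Away from $s=0$, both are $s$-derivatives of a fixed finite order of continuous functions of $(s,x,k)$ that are $O(e^{\e s})$ for every $\e>0$.
\item There is $\de>0$ such that $s^{d-1}z$ and $s^du$ are smooth in $(s,x,k)$ for $0\leq s\leq\de\lan x\ran$, and are bounded there together with all their derivatives with respect to $s/\lan x\ran$. No null geodesic of $q$ returns to $x$ in a time $s\leq\de\lan x\ran$. On an analytic background these two functions are analytic in $(s,x,k)$, and extend to bounded holomorphic functions on the disk $|s|<\de\lan x\ran$.
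\end{enumerate}

Thus $z\sim\sum_jz_js^{j+1-d}$ and $u\sim\sum_ju_js^{j-d}$ as $s\to0$, with local coefficients. Denote by $z_>$ and $u_>$ the results of subtracting the terms with $j\leq D$. Taylor's formula and \eqref{scal} give
\begin{equation}\label{small}
z_>=\frac{s^3\,\tilde z}{|k|^4\lan x\ran^{d+2}},\qquad u_>=\frac{s^2\,\tilde u}{|k|^2\lan x\ran^{d+2}},\qquad s<\de|k|\lan x\ran.
\end{equation}
Here $\tilde z$ and $\tilde u$, as functions of $s/(|k|\lan x\ran)$, are uniformly bounded with all derivatives. In the analytic case they are holomorphic and uniformly bounded in the disk of radius $\de$. We can now define
\begin{equation}\label{UZ}
U(s;k):=\int dx\,u_>(s,x;k),\qquad Z(s;k):=\int dx\rho\,z_>(s,x;k),
\end{equation}
and
\begin{equation}\label{B}
B(s):=-\frac1{2s}\int d_T\ka\,U(s;\ka,m),\qquad b(s,x):=\int d_T\ka\,z_>(s,x;\ka,m).
\end{equation}

Indeed, the right-hand sides of \eqref{small} are integrable over $x$ and $\ka$. At a given $s$, the set of $(x,\ka)$ not covered by \eqref{small} is compact, and its size grows polynomially in $s$. On this set we use property 1 and $|k|\geq m$. Consequently, after a fixed number of integrations in $s$ starting from zero, the integrals \eqref{UZ}, \eqref{B} converge absolutely and give continuous functions that are $O(e^{\e s})$ for every $\e>0$.

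All Laplace integrals below are understood after this number of integrations by parts. They then converge absolutely for every $\la>0$, and can be interchanged with the integrals over $x$ and $\ka$. For $s<\de m$, formula \eqref{small} covers all $(x,\ka)$. Hence $B$ and $b$ are smooth on $[0,\de m)$, and on an analytic background they are holomorphic in $|s|<\de m$.

\subsection{Gradient expansion}

Let us show that
\begin{equation}\label{GLapl}
G_>(x;\la k)=\int_0^\infty ds\,e^{-\la s}z_>(s,x;k).
\end{equation}
Differentiate both sides $N$ times with respect to $\la$. For $N>d$ the operator $\partial_\la^NP(\la k)^{-1}$ has a continuous kernel. By \eqref{Gj}, \eqref{Gren}, and \eqref{LaplK}, each side differs from the diagonal of this kernel by a linear combination of the powers $\la^{d-2-j-N}$ with $j\leq D$. On the right, a distribution supported at $s=0$ could also add a polynomial. All these powers are at least $\la^{-3-N}$, whereas both sides are $O(\la^{-4-N})$ at infinity. So the $N$th derivatives coincide. The two sides of \eqref{GLapl} then differ by a polynomial that tends to zero, which proves \eqref{GLapl}.

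To integrate \eqref{Fdef} we use the identity
\begin{equation}\label{ident}
\partial_{m^2}U=-s\,\partial_s^2Z,
\end{equation}
proved in Appendix~\ref{AppB}. Put
\begin{equation}
\mathcal{D}(k):=-\int_0^\infty\frac{ds}se^{-s}U(s;k).
\end{equation}
Since $Z=O(s^3)$, formulas \eqref{ident} and \eqref{GLapl} imply
\begin{equation}
\partial_{m^2}\mathcal{D}=\int_0^\infty ds\,e^{-s}Z(s;k)=\int dx\rho\,G_>(x;k).
\end{equation}
By \eqref{scal} and \eqref{small}, $\mathcal{D}=O(|k|^{-2})$ and $\partial_{m^2}\mathcal{D}=O(|k|^{-4})$ at large $k$. Therefore $\frac12\int d_T\ka\,\mathcal{D}(\ka,m)$ satisfies both conditions \eqref{Fdef} and equals $F_>$. Rescaling $m$ and $T$ with the help of \eqref{scal}, we arrive at the first statement.

\medskip\noindent
(I) \emph{On every smooth background, for all $T\geq0$ and $\la>0$,}
\begin{equation}\label{main}
F(\la)=\la\int_0^\infty ds\,e^{-\la s}B(s),\qquad\Phi(\la,x)=\la\int_0^\infty ds\,e^{-\la s}b(s,x).
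\end{equation}

Watson's lemma now gives the gradient expansions
\begin{equation}\label{grad}
F(\la)\sim\sum_{j>D}F_j\la^{D-j},\qquad\Phi(\la,x)\sim\sum_{j>D}\Phi_j(x)\la^{D-2-j},
\end{equation}
whose coefficients are related to the Taylor series at $s=0$ by
\begin{equation}\label{Borel}
B(s)\sim\sum_{j>D}\frac{F_j\,s^{j-D}}{(j-D)!},\qquad b(s,x)\sim\sum_{j>D}\frac{\Phi_j(x)\,s^{j+2-D}}{(j+2-D)!}.
\end{equation}
These are the Borel transforms of \eqref{grad}. On an analytic background they converge to $B$ and $b$ for $|s|<\de m$.

\section{Descent formula}\label{Desc}

The covariance of the coefficients at $T=0$ was obtained in Sec.~3 of \cite{KK} from Fursaev's descent formulas. We give a short derivation in our normalization.

Comparing \eqref{grad} with \eqref{Gren}, we have
\begin{equation}
\Phi_j(x)=\frac1{\rho}\int\frac{d\ka\,d^dp}{(2\pi)^D}r_j(x,p,\ka,m).
\end{equation}
The substitution $t=-it_E$ turns $-g_{\mu\nu}$ into a complex metric $g_E$. The real part of $g_E^{-1}$ is the positive definite matrix $\mathrm{diag}(g^{00},\bg^{ij})$. As nothing depends on $t_E$, the $r_j$ are also the symbols of the $D$-dimensional resolvent $(-\Delta_{g_E}+m^2)^{-1}$. For a real Riemannian metric, their integrals vanish for odd $j$, and for $j=2n$ they are \cite{Gilkey}
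\begin{equation}\label{Phin}
\Phi_{2n}(x)=\frac{\Gamma(n+1-D/2)}{(4\pi)^{D/2}}\,m^{D-2-2n}a_n(x),
\end{equation}
where $a_n$ are the heat kernel coefficients with $a_0=1$.

Both sides of \eqref{Phin} are holomorphic functions of a finite jet of $g_E^{-1}$ in the convex domain $\re g_E^{-1}>0$. So \eqref{Phin} holds in our case too. The $a_n$ are complete contractions of the curvature and its covariant derivatives, and do not change when we return from $t_E$ to $t$.

By \eqref{ident}, $\partial_{m^2}F_j=\frac12\int dx\rho\,\Phi_j$, and $F_j\to0$ as $m\to\infty$. Hence the odd coefficients vanish and
\begin{equation}\label{Fn}
F_{2n}=-\frac{\Gamma(n-D/2)}{2(4\pi)^{D/2}}\,m^{D-2n}\int dx\rho\,a_n,\qquad n>D/2.
\end{equation}
By \eqref{scal}, the function $\mathcal{B}(\ell):=B(m\ell)$ does not depend on $m$ at $T=0$. On an analytic background, for small $\ell$,
\begin{equation}\label{calB}
\mathcal{B}(\ell)=-\frac1{2(4\pi)^{D/2}}\sum_{n>D/2}\frac{\Gamma(n-D/2)}{(2n-D)!}\,\ell^{2n-D}\int dx\rho\,a_n.
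\end{equation}

\section{Non-perturbative part of the free energy}\label{Nonpert}

\subsection{Singularities of the Borel transform}

\paragraph{Trajectories.}

In terms of the spacetime covector $\pi_\mu=(\ka\tau,p_i)$, the symbol \eqref{q} is
\begin{equation}
q=-g^{\mu\nu}\pi_\mu\pi_\nu-m^2\tau^2.
\end{equation}
The variable $\tau$ is conserved. So the null bicharacteristics of $q$ have the same projections to $\Sigma$ as the spacelike geodesics $x^\mu(\ell)$ of \eqref{metric} with
\begin{equation}\label{kappa}
m\,\xi_\mu\frac{dx^\mu}{d\ell}=\ka,
\end{equation}
where $\ell$ is the proper length. We call them $\ka$-geodesics. Let $\zeta$ be the variable dual to $\ka$, and let $\Delta t$ be the increment of Killing time along the geodesic. The Hamilton equations $\dot s=\partial_\tau q$, $\dot\zeta=-\partial_\ka q$, and $\dot t=\partial q/\partial\pi_0$ give
\begin{equation}\label{action}
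\Delta s=\La:=m\ell+\ka\Delta t=\int\Big[\sqrt{m^2+\ka^2/\xi^2}\,|dx|_{\bg}-\ka g_idx^i\Big],\qquad\Delta\zeta=-\tau\Delta t.
\end{equation}
By Fermat's principle for $q$, the projections are the extremals of this Randers length.

A segment of a $\ka$-geodesic is a \emph{$\ka$-loop at $x$} if its projection starts and ends at $x$. It is a \emph{$\ka$-orbit} if, in addition, the initial and final momenta coincide. Orbits are oriented, and are counted up to the choice of the initial point and translations in $t$. A $\ka$-orbit with $\Delta t=0$ is a closed spacelike geodesic of the spacetime, and its action is $\La=m\ell$. Define
\begin{equation}\label{L}
\begin{split}
\cL_T&:=\{\La:\ \text{$\ka$-orbits with }\ka\in2\pi T\mathbb{Z}\},\qquad T>0,\\
\cL_0&:=\{m\ell:\ \text{closed spacelike geodesics}\}.
\end{split}
\end{equation}
The sets $\cL_T(x)$ are defined in the same way by loops at $x$; for $T=0$ these are the loops with $\Delta t=0$. By property 2, every $\ka$-loop at $x$ satisfies
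\begin{equation}\label{lower}
\La>\de|k|\lan x\ran.
\end{equation}
Hence the orbits of bounded action form a compact set, and the sets \eqref{L} are closed and separated from zero.

\paragraph{Wave front set.}

We use three facts. They hold for the smooth wave front set and, when all the data are analytic, for the analytic one.
\begin{enumerate}
\item[(a)] If $Wv=f$ and $W$ has a real principal symbol, then $\WF(v)\setminus\WF(f)$ lies in the characteristic set. Where the Hamilton field is not radial, this set is invariant under the Hamilton flow in the complement of $\WF(f)$ \cite{DHor,Hor71}.
\item[(b)] A distribution can be restricted to a submanifold whose conormal bundle misses its wave front set. The wave front set of the restriction consists of restrictions of the original covectors (\cite{Hor}, Secs.~8.2 and 8.5).
\item[(c)] If a compactly supported distribution is integrated over some variables, only the covectors with zero components along these variables survive (ibid.).
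\end{enumerate}

Consider first $T=0$. Regard $K$ as a distribution of $(s,x,y,\ka)$, with dual variables $(\tau,p,\eta,\zeta)$. The wave front set of the source $\de(s)\de(x-y)$ is contained in
\begin{equation}\label{source}
s=0,\qquad x=y,\qquad p=-\eta,\qquad\zeta=0.
\end{equation}
Take a point of $\WF(K)$ with $s>0$ and $\tau\neq0$. By (a), $q=0$ there. Along the bicharacteristic through it, $\partial_\tau q\neq0$ and the speed $dx/ds$ is bounded, so it can be continued to negative $s$, where $K=0$. By (a), it must meet \eqref{source} on the way. The variables $y$, $\eta$, $\ka$, $\tau$ are constant along it. Hence there is a $\ka$-geodesic from $y$ to $x$ with initial momentum $-\eta$, final momentum $p$, and
\begin{equation}\label{WFK}
s=\La,\qquad\zeta=-\tau\Delta t.
\end{equation}

The covectors $(0,p,-p,0)$ conormal to the diagonal are not characteristic. So (b) applies for $s>0$, and the covectors in $\WF(u)$ with $\tau\neq0$ are of the form $(\tau,\,p+\eta,\,-\tau\Delta t)$ for some $\ka$-loop of action $s$.

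Fix $s_0>0$. In the integral \eqref{B} over $x$ and $\ka$, separate a compact region $|\ka|\leq\ka_0$, $\lan x\ran\leq R_0$ so large that $\de|k|\lan x\ran>2s_0$ on its boundary and outside it. By \eqref{small}, the exterior contributes a smooth (analytic) function near $s_0$. The subtracted powers of $s$ are analytic as well. Near the boundary, $u$ is smooth (analytic) in all variables. Therefore multiplication by the characteristic function of the region creates only covectors with $\tau=0$.

By (c), $B$ can then be singular at $s_0$ only if there is a loop of action $s_0$ with
\begin{equation}
p+\eta=0,\qquad\Delta t=0,
\end{equation}
that is, only if $s_0\in\cL_0$.

For $T>0$, the compact region contains finitely many values of $\ka$. We apply the argument to each of them, and the condition $\Delta t=0$ does not arise. For $b(s,x)$, we keep the source point $y$ fixed and restrict to $x=y$ without integrating. The condition $p+\eta=0$ then does not arise. Thus we have proved the second statement.

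\medskip\noindent
(II) \emph{The distributions $B(s)$ and $b(s,x)$ are smooth on $[0,\infty)\setminus\cL_T$ and $[0,\infty)\setminus\cL_T(x)$, respectively. On an analytic background they are analytic on these sets.}
\medskip

For $b$, analyticity of the metric is needed only near $x$. Suppose that a smooth background is analytic in the ball of radius $R$ about $x$, the distance being measured in the induced metric $\bg_{ij}-\xi^2g_ig_j$ of the slice. By the Cauchy-Schwarz inequality, the integrand in \eqref{action} is at least $m$ times the line element of this metric.

Follow a bicharacteristic back from $(s_0,x)$. At time $s$, its distance from $x$ is at most $(s_0-s)/m$. While it stays in the support of $K$, this distance is also at most $s/m$. For $s_0<2mR$ it therefore cannot leave the ball, and the proof goes through. So $b(s,x)$ is analytic on $[0,2mR)\setminus\cL_T(x)$.

\paragraph{Borel summation.}

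Let $s_1:=\inf\cL_T$. On an analytic background, $B$ coincides on $[0,s_1)$ with the analytic continuation of the series \eqref{Borel}. Combining this with \eqref{main}, we obtain the third statement.

\medskip\noindent
(III) \emph{Let the background be analytic. If $\cL_T$ is empty, the Borel transform of the gradient expansion continues analytically along the whole positive axis, and its Laplace transform equals the exact $F(\la)$ for every $\la>0$. In general, for every $s_0<s_1$,}
\begin{equation}\label{trunc}
F(\la)=\la\int_0^{s_0}ds\,e^{-\la s}B(s)+O(e^{-\la s_0}),\qquad\la\to\infty,
\end{equation}
\emph{where the integral is determined by the coefficients $F_j$. The same holds for $\Phi(\la,x)$ with $\cL_T(x)$ in place of $\cL_T$.}
\medskip

The $n$ integrations by parts that make the Laplace integral absolutely convergent amount to replacing $(j-D)!$ by $(j-D+n)!$ in \eqref{Borel}. So summability is meant in the Borel-Leroy sense. Since $\la$ is arbitrary, the background need not vary slowly on the Compton scale.

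At $T=0$, in the absence of closed spacelike geodesics, $E_{vac}=m\int_0^\infty d\ell\,e^{-m\ell}\mathcal{B}(\ell)$, where $\mathcal{B}$ is the continuation of \eqref{calB}. In four dimensions,
\begin{equation}\label{cov}
E_{vac}=-\frac m{32\pi^2}\int_0^\infty d\ell\,e^{-m\ell}\Big[\sum_{n=3}^\infty\frac{(n-3)!}{(2n-4)!}\,\ell^{2n-4}\int d^3x\sqrt{|g|}\,a_n\Big]_{\text{continued}}.
\end{equation}
This formula is exact. The Killing vector enters it only as the unit of time, which drops out of the effective action $-\int dt\,E_{vac}$.

\subsection{Non-perturbative corrections}

\subsubsection{Massive case}

\paragraph{Weak fields.}

Let $\Sigma=\R^d$, $h_i:=\partial_i\ln\sqrt{\xi^2}$, and $f_{ij}:=\partial_ig_j-\partial_jg_i$. With the dot denoting $d/d\ell$, the extremals of \eqref{action} obey
\begin{equation}\label{eom}
\ddot x^i+\bar\Gamma^i_{jl}\dot x^j\dot x^l=-\frac{\ka^2}{m^2\xi^2}h^i-\frac\ka mf^i{}_j\dot x^j,\qquad|\dot x|^2_{\bg}=1+\frac{\ka^2}{m^2\xi^2}.
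\end{equation}
Let $|\cdot|$ be the Euclidean norm. We call the field \emph{weak} if, for some $a>0$ and all $x$ and $v$,
\begin{equation}\label{weak}
|\bar\Gamma^i_{jl}v^jv^l|+|v|^2_{\bg}\,|h^i|+\sqrt{\xi^2}\,|v|_{\bg}\,|f^i{}_jv^j|\leq\frac34\,\frac{a\,|v|^2}{a^2+|x|^2}.
\end{equation}
Let us prove that a weak field has no $\ka$-loops for any $\ka$.

The second equation in \eqref{eom} gives $|\ka|/m\leq\sqrt{\xi^2}\,|\dot x|_{\bg}$. So the Euclidean curvature of any trajectory is at most $\chi:=\frac34a/(a^2+|x|^2)$. Parametrize a segment of the trajectory by the Euclidean arc length $l$, measured from its point nearest to the origin. Since $|x|\chi\leq3/8$, we have $d^2|x|^2/dl^2\geq5/4$, and hence $|x|^2\geq5l^2/8$. The total curvature of the segment is therefore at most
\begin{equation}
\frac34\int_\R\frac{a\,dl}{a^2+5l^2/8}=\pi\sqrt{\frac9{10}}<\pi.
\end{equation}
Take the tangent vector at the point that divides the total curvature in half. All other tangent vectors make acute angles with it, so the segment cannot close.

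Thus \emph{for every analytic weak field and every $T\geq0$, the gradient expansions of the free energy and of $\lan\phi^2(x)\ran$ at each point are Borel summable to their exact values.} An example with the Newton and Lense-Thirring tails of a rotating body is
\begin{equation}
\xi^2=1-\frac{r_g}{r_a},\qquad\bg_{ij}=\Big(1+\frac{r_g}{r_a}\Big)\de_{ij},\qquad g_i=\frac{\epsilon_{ijl}J^jx^l}{r_a^3},\qquad r_a:=\sqrt{a^2+|x|^2},
\end{equation}
with $r_g/a$ and $|J|/a^2$ below an absolute constant. Condition \eqref{weak} itself involves no symmetry.

\paragraph{Strong static fields.}

If $g_i=0$, then $\Delta t=(\ka/m)\int d\ell/\xi^2$ vanishes only for $\ka=0$. So $\cL_0$ is determined by the closed geodesics of $\bg_{ij}$, whatever the redshift $\xi^2$ is.

For a spherical star, $\bg=dr^2+y(r)^2d\Omega^2$. If the areal radius $y$ is everywhere larger than the Schwarzschild radius of the enclosed mass, then $y'>0$. The function $\int_0^ry\,dr$ has the positive Hessian $y'\bg$, which excludes closed geodesics. Therefore \eqref{cov} holds for every analytic star of this kind, including those with light rings.

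\paragraph{Periodic orbits.}

Now suppose that $\cL_T$ is not empty. Let $M_\ga$ be the linearized return map of a $\ka$-orbit $\ga$ at fixed $\ka$. It is a symplectic matrix of size $2(d-1)$. The orbit is nondegenerate if $\det(1-M_\ga)\neq0$.

Let $\Sigma$ be closed. The solution of $Wv=0$ with Cauchy data $(v_0,v_1)$ is $(\partial_sK\,w+\ka KS)v_0+Kwv_1$. Adding the traces of the diagonal blocks of the evolution operator, we see that $\int dx\,u$ is the trace of the translation by $s$ on $\ker W$. Moreover, $\rho^{-1}W$ is conjugate, by a positive function of $x$, to the d'Alembertian of $q$ plus a real stationary potential.

Theorem~1.4 of \cite{SZ} therefore applies. Near a period all of whose orbits are nondegenerate, it states that the trace is a smooth function plus the sum over these orbits of
\begin{equation}\label{trace}
2\re\bigg[\frac{\La_\ga\,e^{-i\pi\s_\ga/2}}{n_\ga|\det(1-M_\ga)|^{1/2}}\int_0^\infty\frac{d\nu}{2\pi}e^{-i\nu(s-\La_\ga)}\alpha_\ga(\nu)\bigg].
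\end{equation}
Here $\alpha_\ga=1+O(\nu^{-1})$ is a classical symbol, $n_\ga$ is the number of repetitions of the primitive orbit, and $\s_\ga$ is the Maslov index. We fix the convention for $\s_\ga$ by \eqref{trace}, so that it vanishes for a flat circle. The result holds for $\Sigma=\R^d$ too, since the replacement of $\R^d$ by a large torus made in Appendix~\ref{AppB} changes $U$ by a smooth function on any given interval of $s$.

For $T>0$ we substitute \eqref{trace} into \eqref{B}. A nondegenerate orbit with $\ka\in2\pi T\mathbb{Z}$ contributes
\begin{equation}\label{BT}
B_\ga(s)=-\frac T{2n_\ga|\det(1-M_\ga)|^{1/2}}\Big[\cos\frac{\pi\s_\ga}2\,\de(s-\La_\ga)-\frac{\sin(\pi\s_\ga/2)}\pi\,\mathrm{P}\frac1{s-\La_\ga}\Big]+O(\ln|s-\La_\ga|).
\end{equation}

\paragraph{Closed geodesics.}

At $T=0$ we still have to integrate over $\ka$. Let $\ga$ be a closed spacelike geodesic of length $\ell_\ga$ with $\det(1-M_\ga)\neq0$. By the implicit function theorem, it belongs to a smooth family of $\ka$-orbits with actions $\La(\ka)$. They are extremals of \eqref{action}, so only the explicit dependence on $\ka$ has to be differentiated. This gives
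\begin{equation}
\La'(\ka)=\Delta t,\qquad\Theta_\ga:=m\La''=\frac{d\Delta t}{d(\ka/m)}.
\end{equation}
Thus $\ga$ is a stationary point of $\La(\ka)$, and the number $\Theta_\ga$ does not depend on $m$. We call the closed geodesic nondegenerate if $\Theta_\ga\det(1-M_\ga)\neq0$.

Suppose that all closed geodesics of a given length are nondegenerate. By compactness they are finite in number, and every orbit with nearby action and small $\Delta t$ belongs to one of their families. The other orbits have $\zeta\neq0$ in \eqref{WFK}, and give no singularity after the integration over $\ka$.

Formula \eqref{trace} is obtained by applying the stationary phase method, microlocally near each orbit, to the parametrix of the Cauchy problem. The parametrix depends smoothly on $\ka$, and the critical manifold stays nondegenerate. So \eqref{trace} holds along each family, with a symbol smooth in $\ka$. One more stationary phase integration gives
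\begin{equation}
\int\frac{d\ka}{2\pi}e^{i\nu\La(\ka)}=\Big(\frac m{2\pi\nu|\Theta_\ga|}\Big)^{1/2}e^{i\nu m\ell_\ga\pm i\pi/4}\big(1+O(\nu^{-1})\big),
\end{equation}
where a cutoff near the stationary point is implied and the sign is that of $\Theta_\ga$.

Put $\hat\s_\ga:=\s_\ga$ for $\Theta_\ga>0$, and $\hat\s_\ga:=\s_\ga+1$ otherwise. Using $\int_0^\infty d\nu\,\nu^{-1/2}e^{-i\nu y}=\sqrt{\pi/|y|}\,e^{\mp i\pi/4}$ for $y\gtrless0$, we find
\begin{equation}\label{B0}
\mathcal{B}_\ga(\ell)=-\frac{\cos(\pi\hat\s_\ga/2)\,(\ell-\ell_\ga)_+^{-1/2}+\sin(\pi\hat\s_\ga/2)\,(\ell_\ga-\ell)_+^{-1/2}}{\sqrt8\,\pi\,n_\ga|\Theta_\ga\det(1-M_\ga)|^{1/2}}+O(1).
\end{equation}

The orbits of least action have $n_\ga=1$. If they are nondegenerate, $s_1$ is an isolated point of $\cL_T$. Inserting \eqref{BT} and \eqref{B0} into the part $s\geq s_1$ of the integral \eqref{main}, we obtain the last statement.

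\medskip\noindent
(IV) \emph{Let the shortest closed spacelike geodesics have length $\ell_1$ and be nondegenerate. Then, as $m\to\infty$,}
\begin{equation}\label{corr0}
E_{vac}=m\int_0^{\ell_1}d\ell\,e^{-m\ell}\mathcal{B}(\ell)-\sqrt{\frac m{8\pi}}\,e^{-m\ell_1}\bigg[\sum_{\ell_\ga=\ell_1}\frac{\cos(\pi\hat\s_\ga/2)}{|\Theta_\ga\det(1-M_\ga)|^{1/2}}+O(m^{-1/2})\bigg].
\end{equation}
\emph{For $T>0$, let the orbits that realize $s_1=\inf\cL_T$ be nondegenerate and have even indices. Then, as $\la\to\infty$,}
\begin{equation}\label{corrT}
F(\la)=\la\int_0^{s_1-0}ds\,e^{-\la s}B(s)-\frac{\la T}2e^{-\la s_1}\bigg[\sum_{\La_\ga=s_1}\frac{(-1)^{\s_\ga/2}}{|\det(1-M_\ga)|^{1/2}}+O\Big(\frac{\ln\la}\la\Big)\bigg].
\end{equation}
\emph{On an analytic background, the first terms in these formulas are determined by the gradient expansion.}
\medskip

According to \eqref{BT} and \eqref{B0}, an orbit of odd index makes the continued Borel transform itself blow up at $s_1$. For either parity, $B$ is not analytic at $s_1$ unless the contributions of different orbits cancel. By the uniqueness of the Laplace transform, $F$ is then not the Borel sum of its expansion. In this sense the hypothesis of (III) is sharp.

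As a check, take a flat circle of length $L$ and the Killing vector $\partial_t+v\partial_x$ with $|v|<1$. A geodesic with $dt/dx=\tanh\theta$ that winds once has
\begin{equation}
\frac\ka m=\sinh\theta-v\cosh\theta,\qquad\Delta t=\frac{L\sinh\theta}{\cosh\theta-v\sinh\theta}.
\end{equation}
It closes at $\theta=0$, and $\Theta=L$ for every $v$. With both orientations included, \eqref{corr0} gives $-\sqrt{m/2\pi L}\,e^{-mL}$. This is the leading term of the known Casimir energy $-(m/\pi)\sum_nK_1(nmL)/n$, where $K_1$ is the Macdonald function.

The independence of $v$ reflects a general fact. Let $\mathcal{M}$ be the return map on the $2d$-dimensional space of Jacobi fields orthogonal to $\ga$ in the spacetime, and let $\Omega$ be the symplectic form on this space. The kernel of $1-\mathcal{M}$ is spanned by the variation $e_t$ of $\ga$ under translations in $t$. Complete it to a basis by the variation $e_\ka$ along the family, normalized by $\de(\ka/m)=1$, and by a symplectic basis of variations with $\de\ka=0$. Then $|\Omega(e_t,e_\ka)|=1$ and $(1-\mathcal{M})e_\ka=-\Theta_\ga e_t$.

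It follows that the form $\Omega((1-\mathcal{M})\,\cdot\,,\cdot)$ is block triangular on the quotient by $e_t$, with determinant $\pm\Theta_\ga\det(1-M_\ga)$. Hence $dt\,|\Theta_\ga\det(1-M_\ga)|^{-1/2}$ is the Liouville density divided by the density of this form. It is the canonical density of \cite{DG} on the set of closed geodesics, and is defined by the metric alone. So, up to the factor $\cos(\pi\hat\s_\ga/2)\in\{0,\pm1\}$, the contribution of \eqref{corr0} to the effective action is manifestly independent of the Killing vector.

\subsubsection{Massless case}

Let $T>0$ and $m\to0$. The mode $\ka=0$ gives a term exactly linear in $T$, which needs its own infrared regularization, and we set it aside. The other modes have the limit $\frac T2\sum_{\ka\neq0}\mathcal{D}(\ka,0)$. Properties 1 and 2 hold on the whole circle $|k|=1$, and the bound $|k|\geq m$ is now replaced by $|k|\geq2\pi T$. So the proofs of (I)--(III), \eqref{BT}, and \eqref{corrT} apply to this sum without change.

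The $\ka$-geodesics become light rays, and $\La=|\ka\Delta t|$. The expansion in $\la^{-1}$ is the usual high-temperature expansion. On an analytic background it is Borel summable whenever there are no periodic light rays. This includes the weak fields \eqref{weak}, since the bound on the curvature of trajectories does not involve $\ka/m$. A nondegenerate light ray of period $t_\ga$ gives the singularities \eqref{BT} at $s=2\pi nTt_\ga$, $n\geq1$. The corresponding factors $e^{-2\pi nTt_\ga}$ agree with the worldline picture of \cite{BLOS}.

\section{Discussion}\label{Disc}

Our results confirm the statement of \cite{KK} about the perturbative part, and change the conclusion about the non-perturbative one.

The leading non-perturbative term found in Sec.~4.2 of \cite{KK} has the density $m^{3/2}m_{gm}^2m_{ge}^{1/2}$ times an oscillating factor, where the scales $m_{ge}$ and $m_{gm}$ are built from derivatives of $\xi^\mu$. The density used there is the diagonal of the spectral projector $\theta(H(\omega))$ of the Klein-Gordon operator, integrated over the frequency. Its derivative with respect to $m^2$ is proportional to the mode sum for $\lan\phi^2(x)\ran$. Such a term would therefore appear in $\lan\phi^2(x)\ran$ with a half-integer power of $m$.

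By \eqref{grad} and \eqref{Phin}, this does not happen on any smooth background of our class. The term must cancel against contributions that were dropped, or be produced by the approximation. We note that the Gaussian model replaces $\xi^{-2}$ by an indefinite quadratic polynomial. Far from the point of expansion it violates \eqref{spacelike}, on which the energy estimate for $W$ rests.

As for the exponentially small terms, their meaning depends on how the divergent series is summed, and only the total is unambiguous. For analytic weak fields, \eqref{cov} gives the total in terms of curvature invariants. So on these backgrounds the one-loop vacuum energy gives no reason to add the Killing vector to the arguments of the effective action. The real obstruction to Borel summation is global, and at zero temperature it consists of closed geodesics. At finite temperature the Killing vector does enter, through the local coefficients and through the quantization of \eqref{kappa}.

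Several limitations should be mentioned. Analyticity is needed to recover $B$ from its Taylor series. For a smooth weak field that is analytic only outside the matter, we have shown that the series determines $\lan\phi^2\ran$ at a distance $R$ from the matter up to $O(e^{-m\ell})$ for every $\ell<2R$. Horizons and ergoregions are excluded by \eqref{spacelike}, and we make no claim about the nonstationary problem of \cite{KM}. Statements (I)--(III) allow degenerate orbits, but we have not computed their amplitudes. Finally, we have located the singularities of $B$ only on the positive axis. The complex ones, which may govern the growth of the coefficients $F_j$, remain to be found.

\appendix

\section{The proof of properties 1 and 2}\label{AppA}

Let $|k|=1$ and $P=P(\la k)$. By \eqref{LaplK} and the energy estimate, $\|P^{-1}\|_{L^2\to L^2}\leq C(\re\la)^{-2}$. Write the equation $Pv=f$ as $Av=f-\la\ka Sv-\la^2wv$. Elliptic regularity for $A$ shows that $P^{-1}$ maps $H^r$ to $H^{r+2}$ for $r\geq0$. In each half-plane $\re\la\geq\e$, the norm is bounded by $C_\e$ times a power of $|\la|$, and the power does not depend on $\e$. The adjoint of $P$ has the same form, so duality and interpolation extend this to all $r$.

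Differentiation with respect to $\la$ either inserts a factor $P^{-1}\partial_\la P$, or replaces the first order operator $\partial_\la P=2\la w+\ka S$ by $2w$. In both cases one derivative is gained. Thus $\partial_\la^NP^{-1}$ and $\partial_\la^N(\partial_\la P\,P^{-1})$ gain at least $N+1$ derivatives. For $N>d$ they map $H^{-r}$ to $H^r$ with some $r>d/2$.

Their kernels are therefore continuous in $(x,y,k)$, holomorphic in $\la$, and uniformly bounded by $C_\e|\la|^n$ with a fixed $n$. Divide by $\la^{n+2}$ and invert the Laplace transform along $\re\la=\e$. We find that $s^NK$ and $s^N(2w\partial_s+\ka S)K$ are derivatives of order $n+2$ in $s$ of continuous functions that are $O(e^{\e s})$. Setting $y=x$ and dividing by $s^N$ proves property 1.

For property 2, fix $x_0$, put $R=\lan x_0\ran$, and substitute $x=x_0+Rx'$, $s=Rs'$. For closed $\Sigma$ we use a finite atlas. The operator keeps the form \eqref{W}, and $K$ is multiplied by $R^{d-1}$, so that $s^{d-1}z$ and $s^du$ do not change. By \eqref{decay}, the rescaled operators are uniformly hyperbolic on a fixed ball in $x'$, and their coefficients are bounded in $C^\infty$ uniformly in $x_0$ and $k$. In the analytic case the coefficients are holomorphic and uniformly bounded in a fixed complex neighborhood.

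Hence there is $\de>0$, independent of $x_0$ and $k$, such that all causal curves issuing from the origin stay in a convex causal domain for $s'\leq\de$. In this domain the point $(s',0)$ is timelike separated from the origin, and no null geodesic joins them.

In such a domain $K$ is given by the Hadamard construction (\cite{Fried}, Chs.~4 and 6; \cite{BGP}, Ch.~2). Let $\Gamma$ be the squared geodesic distance of $q$. Inside the future cone, the Hadamard series has the form
\begin{equation}\label{Had}
\Gamma^{1-D/2}\sum_{l\geq0}V_l\,\Gamma^l,
\end{equation}
with smooth $V_l$. For even $D$, the terms with negative powers of $\Gamma$ are absent inside the cone. The kernel $K$ differs from a sufficiently long partial sum by a function of any prescribed finite smoothness that vanishes outside the cone. For analytic coefficients, the series converges near the vertex and represents $K$. Its radius of convergence and its majorant depend only on the bounds for the coefficients, so the sum is analytic in the parameters $x_0$ and $k$ as well.

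On the line $x=y$, $\Gamma$ is $s'^2$ times a positive smooth (analytic) function, and its first derivatives are $s'$ times smooth (analytic) functions. So \eqref{Had} and its first derivatives behave there as $s'^{\,1-d}$ and $s'^{\,-d}$ times smooth (analytic) functions of $s'$. All bounds are uniform. Decreasing $\de$ if necessary, we obtain property 2.

\section{The proof of $\partial_{m^2}U=-s\,\partial_s^2Z$}\label{AppB}

Let $\Sigma$ be closed. For $P=P(\la\ka,\la m)$ we have $\partial_{m^2}P=\la^2\rho$ and
\begin{equation}
\partial_{m^2}(\partial_\la P\,P^{-1})-\partial_\la(\la^2\rho P^{-1})=[\la^2\rho P^{-1},\,\partial_\la P\,P^{-1}].
\end{equation}
Apply $\partial_\la^N$ with $N>d+1$. The right-hand side becomes a sum of commutators of bounded operators. By Appendix~\ref{AppA}, their products in either order gain more than $d$ derivatives and so are trace class. Hence the trace of the right-hand side is zero.

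Under the inverse Laplace transform, $\partial_\la$ becomes $-s$ and $\la^2$ becomes $\partial_s^2$. Dividing by $(-s)^N$, we obtain for $s>0$
\begin{equation}
\partial_{m^2}\int dx\,u=-s\,\partial_s^2\int dx\rho\,z.
\end{equation}
This equality holds term by term for the expansions at $s\to0$, because $s\partial_s^2$ maps $s^{j+1-d}$ to a multiple of $s^{j-d}$. Subtracting the terms with $j\leq D$ gives \eqref{ident}.

Now let $\Sigma=\R^d$. Let $\eta_{\mu\nu}$ be the Minkowski metric, and let $\psi$ be a smooth function equal to one for $|x|\leq1$ and to zero for $|x|\geq2$. Replace $g_{\mu\nu}$ by $\eta_{\mu\nu}+\psi(x/R)(g_{\mu\nu}-\eta_{\mu\nu})$, and identify the opposite faces of the cube $[-3R,3R]^d$. For large $R$ the new metric satisfies \eqref{spacelike} and \eqref{decay} uniformly in $R$.

Let $s$ range over a bounded interval and $k$ over a compact set. By the finite speed of propagation, $u_>$ and $z_>$ do not change in $|x|\leq R/2$ when $R$ is large. By \eqref{small}, for either metric, the region $|x|\geq R/2$ contributes to $U$ and $Z$ smooth functions that are $O(R^{-2})$ together with all their derivatives in $s$. We integrate the identity \eqref{ident} for the torus over an interval of $m^2$ and let $R\to\infty$. This proves \eqref{ident} for $\R^d$.

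\begin{thebibliography}{99}

\bibitem{DeW} B.~S. DeWitt, Quantum field theory in curved spacetime, Phys. Rep. \textbf{19}, 295 (1975).

\bibitem{BD} N.~D. Birrell, P.~C.~W. Davies, \emph{Quantum Fields in Curved Space} (Cambridge University Press, 1982).

\bibitem{KK} I.~S. Kalinichenko, P.~O. Kazinski, Non-perturbative corrections to the one-loop free energy induced by a massive scalar field on a stationary slowly varying in space gravitational background, JHEP \textbf{08}, 111 (2014), arXiv:1405.7324.

\bibitem{KK17} I.~S. Kalinichenko, P.~O. Kazinski, High-temperature expansion of the one-loop effective action induced by scalar and Dirac particles, arXiv:1705.01018.

\bibitem{KM} P.~O. Kazinski, V.~D. Miller, Large mass expansion of the one-loop effective action induced by a scalar field on the two-dimensional Minkowski background with non-trivial $(1+1)$ splitting, arXiv:1601.02486.

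\bibitem{EMT} M. El\'{\i}as, F.~D. Mazzitelli, L.~G. Trombetta, Nonlocal effective actions in semiclassical gravity: thermal effects in stationary geometries, arXiv:1709.10435.

\bibitem{BHK} A.~O. Barvinsky, F. Hasanov, N. Kolganov, Non-vacuum gravitational effective action, arXiv:2605.12447.

\bibitem{Avr} I.~G. Avramidi, Covariant methods for the calculation of the effective action in quantum field theory and investigation of higher-derivative quantum gravity, arXiv:hep-th/9510140.

\bibitem{DD} A. Das, G.~V. Dunne, Large-order perturbation theory and de Sitter/anti de Sitter effective actions, arXiv:hep-th/0607168.

\bibitem{DH} G.~V. Dunne, T.~M. Hall, Borel summation of the derivative expansion and effective actions, arXiv:hep-th/9902064.

\bibitem{DHar} G.~V. Dunne, Z. Harris, Resurgence of the effective action in inhomogeneous fields, arXiv:2212.04599.

\bibitem{Harge} T. Harg\'e, Borel summation of the small time expansion of the heat kernel. The scalar potential case, preprint (2013).

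\bibitem{LLT} S. Li, Y. Li, X. Tang, Heat kernel and resurgence, arXiv:2606.21909.

\bibitem{BLOS} N. Benjamin, J. Lee, H. Ooguri, D. Simmons-Duffin, Universal asymptotics for high energy CFT data, arXiv:2306.08031.

\bibitem{BB} R. Balian, C. Bloch, Solution of the Schr\"odinger equation in terms of classical paths, Ann. Phys. \textbf{85}, 514 (1974).

\bibitem{BH} M.~V. Berry, C.~J. Howls, High orders of the Weyl expansion for quantum billiards: resurgence of periodic orbits, and the Stokes phenomenon, Proc. R. Soc. Lond. A \textbf{447}, 527 (1994).

\bibitem{SZ2} A. Strohmaier, S. Zelditch, Semi-classical mass asymptotics on stationary spacetimes, arXiv:2002.01055.

\bibitem{DG} J.~J. Duistermaat, V.~W. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, Invent. Math. \textbf{29}, 39 (1975).

\bibitem{SZ} A. Strohmaier, S. Zelditch, A Gutzwiller trace formula for stationary space-times, Adv. Math. \textbf{376}, 107434 (2021), arXiv:1808.08425.

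\bibitem{Seeley} R.~T. Seeley, Complex powers of an elliptic operator, Proc. Symp. Pure Math. \textbf{10}, 288 (1967).

\bibitem{Gilkey} P.~B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed. (CRC Press, 1995).

\bibitem{Fried} F.~G. Friedlander, \emph{The Wave Equation on a Curved Space-Time} (Cambridge University Press, 1975).

\bibitem{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization} (EMS, 2007).

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, 1990).

\bibitem{Fur} D.~V. Fursaev, Statistical mechanics, gravity, and Euclidean theory, arXiv:hep-th/0107089.

\bibitem{DHor} J.~J. Duistermaat, L. H\"ormander, Fourier integral operators. II, Acta Math. \textbf{128}, 183 (1972).

\bibitem{Hor71} L. H\"ormander, Uniqueness theorems and wave front sets for solutions of linear differential equations with analytic coefficients, Comm. Pure Appl. Math. \textbf{24}, 671 (1971).

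\end{thebibliography}

\end{document}
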